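\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CA{\EuScript{A}}
\newcommand\CB{\EuScript{B}}
\newcommand\CC{\EuScript{C}}
\newcommand\CD{\EuScript{D}}
\newcommand\CE{\EuScript{E}}
\newcommand\CH{\EuScript{H}}
\newcommand\CL{\EuScript{L}}
\newcommand\CM{\EuScript{M}}
\newcommand\CN{\EuScript{N}}
\newcommand\CP{\EuScript{P}}
\newcommand\CT{\EuScript{T}}
\newcommand\CU{\EuScript{U}}
\newcommand\CV{\EuScript{V}}
\newcommand\CW{\EuScript{W}}
\newcommand\CX{\EuScript{X}}
\newcommand\CY{\EuScript{Y}}
\newcommand\FZ{\mathfrak{Z}}
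\newcommand\bk{\mathbf{k}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\rev{\mathrm{rev}}
\newcommand\lmod{\text{-}\mathrm{mod}}
\newcommand\mtc{\EuScript{MT}\mathrm{en}}
\newcommand\btc{\EuScript{BT}\mathrm{en}}
\newcommand\cl{\mathrm{cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Pointed Drinfeld center functor beyond semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Yuan and Zheng proved that the pointed Drinfeld center functor is an equivalence for multi-fusion categories and semisimple bimodules over an algebraically closed field of characteristic zero. In this work, we prove that it is a symmetric monoidal equivalence for finite multi-tensor categories and all finite bimodules, exact or not, over an arbitrary field. The objects of the codomain are non-degenerate braided tensor categories with a Lagrangian algebra, and its morphisms are closed pre-tensor bimodules with a closed simple algebra. We also show that functoriality fails for every larger class of algebras, that the equivalence extends to the categories of 2- and 3-morphisms, and that the unpointed center functor is faithful exactly up to the Brauer group of the field.
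\end{abstract}

\tableofcontents

\section{Introduction}

The center of an algebra becomes a functor once bimodules are taken as morphisms. Davydov, Kong and Runkel \cite{dkr} established this for the full center of simple separable algebras in a fixed fusion category, and Kong and Zheng \cite{kz} for the Drinfeld center of finite multi-tensor categories. Kong, Yuan and Zheng \cite{kyz} merged the two constructions into the \emph{pointed Drinfeld center functor}
\begin{equation}\label{eq:functor}
\Big((\CL,L)\xrightarrow{(\CX,\,x)}(\CM,M)\Big)
\ \longmapsto\
\Big((\FZ(\CL),Z(L))\xrightarrow{(\FZ^{(1)}(\CX),\,[x,x])}(\FZ(\CM),Z(M))\Big).
\end{equation}
Here $\CL,\CM$ are indecomposable multi-tensor categories over an algebraically closed field, and $L,M$ are simple exact algebras with full centers $Z(L),Z(M)$. Further, $\CX$ is a finite $\CL$-$\CM$-bimodule, $x$ is an $L$-$M$-bimodule in $\CX$, and $[x,x]$ is the internal hom in $\FZ^{(1)}(\CX):=\Fun_{\CL|\CM}(\CX,\CX)$. The main theorem of that paper \cite[Theorem 4.20]{kyz} assumes that the characteristic is zero, that $\CL,\CM,\CX$ are semisimple and that $x\neq0$. It says that \eqref{eq:functor} is then an equivalence onto a category described intrinsically in terms of Lagrangian algebras.

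\smallskip
Much has been learned recently about the non-semisimple case. Coulembier, Stroi\'nski and Zorman \cite{csz} proved that simple algebras in finite tensor categories are exact. Over an algebraically closed field, Ostrik and Utiralova \cite{ou} deduced that the Drinfeld center determines the Morita class. Over such a field, Shimizu and Yadav \cite{sy2} showed that Lagrangian algebras classify indecomposable exact module categories, and that the center is fully faithful on \emph{invertible} bimodules. Over a perfect field, D\'ecoppet and Stroi\'nski \cite{ds} showed that a pre-tensor category (a finite monoidal category whose projective objects have duals) is Morita equivalent to a tensor category if and only if its center is a tensor category.

For non-invertible morphisms one cannot simply replace ``semisimple'' by ``exact'', because exact bimodules do not compose. For example, if $H$ is a finite-dimensional Hopf algebra whose dual is not semisimple, the category $\bk$ of vector spaces is exact over $\mathrm{Rep}(H)$, but $\bk\boxtimes_{\mathrm{Rep}(H)}\bk\simeq\mathrm{Rep}(H^*)$ is not exact over $\bk$. So all finite bimodules have to be admitted, and $\FZ^{(1)}(\CX)$ is then no longer rigid.

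\smallskip
We determine the functor \eqref{eq:functor} in this generality and over an arbitrary field $k$. Let $\mtc_\bullet^\times$ be the category of pairs $(\CL,L)$, with $\CL$ an indecomposable multi-tensor category (Definition \ref{def:multi}) and $L$ a central simple algebra, whose morphisms are all pairs $(\CX,x)$ with $\CX$ finite and $x\neq0$. Let $\btc_\bullet^\cl$ be the category of non-degenerate braided tensor categories with a Lagrangian algebra, whose morphisms are closed pre-tensor bimodules with a closed simple algebra (Definition \ref{def:codomain}). Our main result (Theorem \ref{thm:main}) is that \emph{for every field $k$ the assignment \eqref{eq:functor} is a symmetric monoidal equivalence}
$$\FZ:\ \mtc_\bullet^\times\ \xrightarrow{\ \simeq\ }\ \btc_\bullet^\cl .$$

The hypotheses on the algebras are sharp. The fusion formula that expresses functoriality holds for a nonzero algebra only if it is central simple (Proposition \ref{prop:sharp}), and no condition on the morphisms of the codomain can be dropped (Example \ref{ex:sharp}). The object $x$ is what makes the theorem true over every field, since $\FZ^{(1)}(\CX)$ alone determines $\CX$ exactly up to the Brauer group (Corollary \ref{cor:unpointed}). For algebraically closed $k$, we obtain the non-semisimple form of the full faithfulness theorem of \cite{kz}. Finally, the equivalence extends to the 2- and 3-morphisms proposed in \cite{kyz} (Theorem \ref{thm:higher}).

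\smallskip
The inverse functor sends $(\CU,U)$ to $(\CU_U,U)$, as in \cite{kyz}. The difficulty is to recover the non-rigid category $\CU$ from $\CU_U$. We do this by descent along the action functor $\CU\to\Fun(\CU_U,\CU_U)$, after showing that its right adjoint is exact and faithful. For tensor categories and exact modules, that property is due to Shimizu \cite{sh1}. Our proof of it adapts a Perron--Frobenius argument of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{kmmz}, and is close in spirit to \cite{csz,ds}.

\smallskip
The paper is arranged as follows. Section \ref{sec:pre} fixes notation and proves a projectivity result for pre-tensor categories. Section \ref{sec:centers} applies it to full centers and states the known results that we use. Section \ref{sec:functor} proves the fusion formula, the main theorem and its corollaries. Section \ref{sec:higher} treats higher morphisms.

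\section{Elements of pre-tensor categories}\label{sec:pre}

We fix a field $k$ with algebraic closure $K$, and write $\bk$ for the category of finite-dimensional $k$-vector spaces. Our notation follows \cite{kyz}.

\subsection{Finite modules and internal homs}

A \emph{finite category} is a $k$-linear category equivalent to $\Lambda\lmod$ for a finite-dimensional algebra $\Lambda$. Functors are $k$-linear, and $\Fun$ refers to right exact functors. A right exact functor $H$ between finite categories has a right adjoint $H^R$, and an exact one also has a left adjoint. The tensor product of a finite monoidal category and the action $\odot$ on a finite module are right exact in each variable. Duals are named so that $a^L\odot-$ is left adjoint and $a^R\odot-$ is right adjoint to $a\odot-$. The internal hom $[x,-]$ is the right adjoint of $-\odot x$.

For algebras $X,Y$ in a finite monoidal category $\CC$, we write ${}_X\CC$, $\CC_Y$, ${}_X\CC_Y$ for the categories of modules and bimodules. By \cite[Theorem 2.2.3]{kz},
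\begin{equation}\label{eq:bimod}
{}_X\CC\boxtimes_\CC\CC_Y\simeq{}_X\CC_Y\simeq\Fun_\CC(\CC_X,\CC_Y),\qquad
x\boxtimes_\CC y\mapsto x\otimes y\mapsto-\otimes_Xx\otimes y.
\end{equation}
An algebra $X$ is \emph{simple} if it is a simple object of ${}_X\CC_X$, and \emph{central} if its endomorphism algebra in ${}_X\CC_X$ is $k$. A \emph{tensor category} is a rigid finite monoidal category whose unit is central simple.

\begin{defn}[cf.\ \cite{bjs,ds}]
A \emph{pre-tensor category} is a finite monoidal category in which every projective object has a left and a right dual.
\end{defn}

Let $\CU$ be a pre-tensor category. The letter $G$ always denotes a projective generator of $\CU$. On every finite $\CU$-module, the functor $G\odot-$ is exact. It is faithful because $\one$ is a quotient of some $G^{\oplus n}$, and it preserves projectives because $G^R\odot-$ is exact. In particular, it preserves projective generators.

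An adjoint $H$ of a module functor carries canonical morphisms between $u\odot H(x)$ and $H(u\odot x)$. They are invertible for projective $u$, since $u$ has duals. If $H$ is right exact, a projective presentation shows that they are invertible for all $u$, so the adjunction is one of module functors (cf.\ \cite[Lemma 4.2]{bjs}).

\begin{lem}\label{lem:monadic}
Let $\CX$ be a finite left $\CU$-module and $x\in\CX$. If $[x,-]$ is exact and faithful, then it defines an equivalence of $\CU$-modules $\CX\simeq\CU_{[x,x]}$ with inverse $-\otimes_{[x,x]}x$.
\end{lem}

\begin{proof}
The functor $[x,-]$ is monadic by Beck's theorem. It is a module functor, so the monad is $-\otimes[x,x]$.
\end{proof}

The lemma applies to a projective generator $x$, because $\Hom(G,[x,-])\simeq\Hom(G\odot x,-)$. Hence every finite left $\CU$-module has the form $\CU_X$.

\subsection{Simple modules and projectivity}

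\begin{defn}
A \emph{submodule} of a finite left $\CU$-module $\CX$ is a full subcategory closed under finite direct sums, subobjects, quotients and the action. We call $\CX$ \emph{simple} if it is nonzero and its only submodules are $0$ and $\CX$. Bimodules are regarded as modules over the pre-tensor category $\CU\boxtimes\CU^\rev$. We call $\CU$ \emph{simple} if it is simple as a bimodule over itself.
\end{defn}

A submodule need not be closed under extensions. It is enough to check closure under the action of $G$.

\begin{lem}\label{lem:simple}
Let $\CU$ be a pre-tensor category.

$(1)$ For an algebra $U$ in $\CU$, every submodule of $\CU_U$ equals $\CU_{U/J}$ for a two-sided ideal $J$. In particular, $\CU_U$ is simple if $U$ is simple.

$(2)$ If $\one_\CU$ is simple, or if $\FZ(\CU)$ is a tensor category, then $\CU$ is simple.
\end{lem}

\begin{proof}
Let $\CT$ be a submodule of a finite left module $\CX$, and let $q(x)$ be the largest quotient of $x$ lying in $\CT$. Then $q$ is left adjoint to the inclusion, so it is a right exact endofunctor of $\CX$. Since $u\odot q(x)\in\CT$, there is a natural morphism $q(u\odot x)\to u\odot q(x)$ of quotients of $u\odot x$. It is invertible for projective $u$, because for $t\in\CT$ we have
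$$\Hom(u\odot q(x),t)\simeq\Hom(q(x),u^R\odot t)\simeq\Hom(x,u^R\odot t)\simeq\Hom(u\odot x,t).$$
By right exactness it is invertible for all $u$. Thus $q$ is a quotient of $\id_\CX$ in $\Fun_\CU(\CX,\CX)$, and $\CT$ consists of the objects with $x=q(x)$.

For $\CX=\CU_U$, \eqref{eq:bimod} gives $q\simeq-\otimes_UU/J$. This proves (1), and the case $U=\one$ gives the first half of (2). For the second half, apply the argument to the bimodule $\CU$. Then $q$ is a quotient of the simple unit of $\FZ(\CU)\simeq\Fun_{\CU|\CU}(\CU,\CU)$, so $q=0$ or $q=\id$.
\end{proof}

The next proposition is the form of the projectivity theorems of \cite{kmmz,csz,ds} that we need. We include a proof that works over any field.

\begin{prop}\label{prop:projective}
Let $\CU$ be a simple pre-tensor category and $\CE$ a simple finite $\CU$-$\CU$-bimodule. Then $G\odot e\odot G$ is a projective generator of $\CE$ for every nonzero $e\in\CE$.
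\end{prop}

\begin{proof}
Put $T=G\odot-\odot G$. This functor is exact and faithful and preserves projectives.

\emph{Step 1.} Let $p\in\CE$ be projective and $0\neq s\subset p$. We claim that for every nonzero $z\in\CE$, some morphism $T(p)\to z$ is nonzero on $T(s)$.

Let $\CT$ consist of the objects $z$ such that every morphism $T(p)\to z$ vanishes on $T(s)$. It is closed under direct sums and subobjects, and under quotients because $T(p)$ is projective. Let $z\in\CT$. Any $u,v\in\CU$ are quotients of sums of copies of $G$, so every morphism $u\odot p\odot v\to z$ vanishes on the image of $u\odot s\odot v$. Taking $u=G^L\otimes G$ and $v=G\otimes G^R$, we get $T(z)\in\CT$ by adjunction. Hence $\CT$ is a submodule. Taking $u=v=\one$, we get $p\notin\CT$. Therefore $\CT=0$, which is the claim.

The case $s=p$ shows that $T(p)$ is a projective generator whenever $p\neq0$. The case of a simple $z$ shows that
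\begin{equation}\label{eq:rad}
T(s)\subset\rad T(p)\quad\text{only if}\quad s=0.
\end{equation}

\emph{Step 2.} Let $\Gamma(\CE)$ be the real vector space whose basis is the set of isomorphism classes of indecomposable projectives of $\CE$. Then $\Gamma(\CU)$ is an associative algebra, possibly without unit, and $\Gamma(\CE)$ is a bimodule over it. Step 1 applies to $\CE$ and to $\CU$, so $T$ acts on both spaces by matrices with strictly positive entries.

Let $r=\sum_ir_iP_i\in\Gamma(\CU)$ be the Perron--Frobenius eigenvector of $T$, with all $r_i>0$. Its eigenspace is one-dimensional, and left and right multiplication by $G$ commute with $T$. Hence $Gr=\lambda r$ and $rG=\mu r$ for some scalars $\lambda,\mu$. Let $d$ be a linear form on $\Gamma(\CE)$ that is strictly positive on the basis and is a left eigenvector of $T$. For a projective $p\neq0$ we have $T(rpr)=\lambda\mu\,rpr$ and $d(rpr)>0$. Thus $d\circ T=\lambda\mu\,d$.

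\emph{Step 3.} For $y\in\CE$, let $p\to y$ be a projective cover with kernel $s$, and put $t(y)=d(p)$. The projective cover of $T(y)$ is a direct summand of $T(p)$, and it is all of $T(p)$ exactly when $T(s)\subset\rad T(p)$. By \eqref{eq:rad},
\begin{equation}\label{eq:ineq}
t(T(y))\le\lambda\mu\,t(y),\quad\text{with equality only if $y$ is projective.}
\end{equation}
The function $(P,Q)\mapsto t(P\odot e\odot Q)$ is additive in each variable, so it defines a bilinear form $\tau$ on $\Gamma(\CU)$. Writing $y_{ij}=P_i\odot e\odot P_j$, we obtain
$$\sum_{i,j}r_ir_j\,t(T(y_{ij}))=\tau(Gr,rG)=\lambda\mu\,\tau(r,r)=\lambda\mu\sum_{i,j}r_ir_j\,t(y_{ij}).$$
So equality holds in \eqref{eq:ineq} for every $y_{ij}$, and $T(e)$ is projective. By Step 1, $T(T(e))$ is a generator. It is a summand of a sum of copies of $T(e)$, because $G\otimes G$ is projective. Hence $T(e)$ is a generator.
\end{proof}

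\section{Centers of simple algebras}\label{sec:centers}

\subsection{Definitions}

Let $U$ be an algebra in a finite monoidal category $\CU$. There is a braided monoidal functor $\FZ(\CU)\to\FZ({}_U\CU_U)$, $z\mapsto U\otimes z$. Under ${}_U\CU_U\simeq\Fun_\CU(\CU_U,\CU_U)^\rev$, the half-braiding $\beta_{z,-}:z\otimes-\to-\otimes z$ identifies $U\otimes z$ with the module functor $z\odot-$. The \emph{full center} $Z(U)\in\FZ(\CU)$, when it exists, is the object representing $z\mapsto\Hom_{{}_U\CU_U}(U\otimes z,U)$. It is a commutative algebra; see \cite{dav} and \cite[Section 3]{kyz}.

Let $\CB$ be a braided tensor category and $B$ a commutative algebra in $\CB$. A \emph{monoidal right $\CB$-module} is a finite monoidal category $\CU$ with a right exact braided monoidal functor $\phi:\CB\to\FZ(\CU)$. It is \emph{closed} if $\phi$ is an equivalence. For an algebra $U$ in $\CU$, the category ${}_U\CU_U$ is again a monoidal right $\CB$-module, via $\psi(b)=U\otimes\phi(b)$.

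A \emph{$B$-algebra} in $\CU$ is an algebra $U$ with an algebra homomorphism $\eta:\psi(B)\to U$ in ${}_U\CU_U$. This is called a right $B$-module in $\mathrm{Alg}(\CU)$ in \cite{kyz}. We can view $\eta$ as a module transformation
\begin{equation}\label{eq:xi}
\xi:\ \phi(B)\odot-\ \longrightarrow\ \id_{\CU_U}.
\end{equation}
If $\CU$ is closed, then $Z(U)$ exists and $\eta$ amounts to an algebra homomorphism $\phi(B)\to Z(U)$. We call $U$ \emph{closed} if this homomorphism is invertible.

A \emph{monoidal $\CA$-$\CB$-bimodule} is a monoidal right module over $\overline\CA\boxtimes\CB$, where $\overline\CA$ carries the inverse braiding. A braided tensor category is \emph{non-degenerate} if its M\"uger center is $\bk$. A commutative central simple algebra $B$ in such a category is \emph{Lagrangian} if every local $B$-module is a direct sum of copies of $B$.

\subsection{Centers and the action functor}

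\begin{thm}\label{thm:action}
Let $\CU$ be a simple pre-tensor category and $U$ a central simple algebra in $\CU$. Put $\CX=\CU_U$ and $\CE=\Fun(\CX,\CX)$, and let $\rho:\CU\to\CE$ be the action functor.

$(1)$ The functor $\rho^R$ is exact and faithful. Equivalently, $\rho(G)$ is a projective generator of $\CE$.

$(2)$ The functor $\FZ(\CU)\to\Fun_\CU(\CX,\CX)$ has a right adjoint that lifts $\rho^R$. In particular, $Z(U)$ exists, and the universal transformation $Z(U)\odot-\to\id_\CX$ exhibits $Z(U)$ as $\rho^R(\id_\CX)$.

$(3)$ The category ${}_U\CU_U$ is a tensor category.
\end{thm}

\begin{proof}
(1) We first show that the $\CU$-$\CU$-bimodule $\CE$ is simple. Choose an equivalence $\CX\simeq\Lambda\lmod$. Then $H\mapsto H(\Lambda)$ identifies the left $\CU$-module $\CE$ with $\CU_{U\otimes_k\Lambda}$. By Lemma \ref{lem:simple}, a sub-bimodule $\CT\subset\CE$ is cut out by an ideal of $U\otimes_k\Lambda$. Since $U$ is a simple bimodule with endomorphism algebra $k$, this ideal is $U\otimes_kJ$ for an ideal $J\subset\Lambda$. So $H\in\CT$ if and only if $J$ annihilates $H(\Lambda)$.

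For $x\in\CX$ put $H_x=\Hom_\CX(-,x)^\vee\otimes_kU\in\CE$, where $\vee$ denotes the dual vector space. Then $H_x\in\CT$ if and only if $Jx=0$. Moreover, $H_x\circ\rho(G^L)\simeq H_{G\odot x}$. Thus $(\Lambda/J)\lmod$ is a submodule of the simple module $\CX$. Hence $J=0$ or $J=\Lambda$, and $\CE$ is simple.

By Proposition \ref{prop:projective} with $e=\id_\CX$, the object $\rho(G\otimes G)$ is a projective generator of $\CE$. So $\Hom(G\otimes G,\rho^R(-))$ is exact and faithful. As $G\otimes G$ is a projective generator of $\CU$, (1) follows.

(2) By (1), $\rho$ and $\rho^R$ are adjoint as bimodule functors. The adjunction therefore lifts to the categories of objects equipped with a half-braiding with $\CU$. For the bimodules $\CU$ and $\CE$, these categories are $\FZ(\CU)$ and $\Fun_\CU(\CX,\CX)$.

(3) We argue as in \cite{eo}. By (1), $G\odot-$ is given by a projective $\Lambda$-bimodule, so all its values are projective. It therefore sends short exact sequences to split ones. Since it also reflects exactness, every additive endofunctor of $\CX$ that commutes with $G\odot-$ up to natural isomorphism is exact. This applies first to any $H\in\Fun_\CU(\CX,\CX)$ and then to its two adjoints. These adjoints are thus right exact module functors, and $\Fun_\CU(\CX,\CX)$ is rigid. Its unit is central simple by hypothesis.
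\end{proof}

\begin{cor}\label{cor:rigid}
A pre-tensor category whose unit is central simple is a tensor category.
\end{cor}

\begin{proof}
Combine Lemma \ref{lem:simple}(2) and Theorem \ref{thm:action}(3) with $U=\one$.
\end{proof}

\subsection{Extension of scalars}

For $\CX=\Lambda\lmod$ put $\CX^K=(K\otimes_k\Lambda)\lmod$. Functors that are right exact in each variable are given by tensoring with multimodules. They extend to $K$ together with their natural transformations, and hence so do monoidal, braided and module structures. The functor $x\mapsto K\otimes_kx$ is exact and faithful, preserves projective generators, and tensors Hom spaces with $K$. We use the following consequences.

\begin{itemize}
\item[(a)] A right exact functor $H$ is an equivalence if and only if $H^K$ is. Indeed, for a projective generator $p$, both conditions say that $H(p)$ is a projective generator and $\End(p)\to\End(H(p))$ is bijective. Also, $x$ is simple with $\End(x)=k$ if and only if $K\otimes_kx$ is simple.

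\item[(b)] Right adjoints, and hence internal homs, commute with extension of scalars. So $\CC$ is rigid if $\CC^K$ is, because $a$ has a left dual exactly when $a\otimes[a,\one]\to[a,a]$ is invertible, and similarly for right duals.

\item[(c)] The category ${}_X\CC_Y$ commutes with extension of scalars, since it has the projective generator $X\otimes G\otimes Y$ with endomorphism space $\Hom_\CC(G,X\otimes G\otimes Y)$. By \eqref{eq:bimod}, the same holds for $\boxtimes_\CC$, for $\Fun_\CC$ and for $\FZ(\CC)\simeq\Fun_{\CC|\CC}(\CC,\CC)$ when $\CC$ is pre-tensor.

\item[(d)] M\"uger centers and categories of local modules in braided tensor categories commute with extension of scalars. Indeed, each is the full subcategory of some $\Lambda\lmod$ on which a natural transformation between exact functors vanishes. This transformation is the double braiding with $G$ minus the identity, or the difference of two maps $x\otimes B\to x$. On underlying vector spaces it is given by a map of projective right $\Lambda$-modules, and so by a matrix over $\Lambda$. The subcategory is $(\Lambda/J)\lmod$, where $J$ is generated by the entries of the matrix.
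\end{itemize}

\begin{defn}\label{def:multi}
An \emph{indecomposable multi-tensor category} over $k$ is a finite monoidal category $\CL$ such that $\CL^K$ is rigid, nonzero, and not a direct sum of two nonzero monoidal categories.
\end{defn}

For $k=K$ this is the usual notion. For any $k$, such a category is rigid by (b), and every tensor category is an example by (a) and Corollary \ref{cor:rigid}.

\begin{thm}\label{thm:known}
Let $\CL,\CM,\CN$ be indecomposable multi-tensor categories.

$(1)$ $\FZ(\CL)$ is a non-degenerate braided tensor category, and $\FZ(\CL)\boxtimes\FZ(\CM)\simeq\FZ(\CL\boxtimes\CM)$.

$(2)$ For a central simple algebra $L$ in $\CL$, the $\CL$-${}_L\CL_L$-bimodule $\CL_L$ is invertible with inverse ${}_L\CL$. The functor $z\mapsto L\otimes z$ is a braided equivalence $\FZ(\CL)\simeq\FZ({}_L\CL_L)$ that carries $Z(L)$ to $Z(\one)$.

$(3)$ For finite bimodules ${}_\CL\CX_\CM$ and ${}_\CM\CY_\CN$, there is an equivalence of monoidal $\FZ(\CL)$-$\FZ(\CN)$-bimodules
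$$\FZ^{(1)}(\CX)\boxtimes_{\FZ(\CM)}\FZ^{(1)}(\CY)\simeq\FZ^{(1)}(\CX\boxtimes_\CM\CY),\qquad u\boxtimes_{\FZ(\CM)}v\mapsto u\boxtimes_\CM v.$$

$(4)$ For a tensor category $\CC$, the algebra $Z(\one_\CC)$ is Lagrangian. Conversely, if $A$ is a Lagrangian algebra in $\CA$, then $\CA_A$ is a tensor category, and the free module functor lifts to a braided equivalence $\CA\simeq\FZ(\CA_A)$ that carries $A$ to $Z(\one)$.
\end{thm}

\begin{proof}
For $k=K$ these results are known. For (1) see \cite{kz}, \cite[Proposition 8.6.3]{egno} and \cite{sh2}. By (1), Lemma \ref{lem:simple} and Theorem \ref{thm:action}(3), simple algebras are exact (this is the theorem of \cite{csz}). So (2) is contained in \cite{eo}; see \cite[Proposition 4.13]{kyz}. Part (3) is \cite[Theorem 3.1.7]{kz}. Part (4) is proved in \cite{sy1}, where it is shown that a simple exact commutative algebra $A$ in a non-degenerate $\CA$ satisfies $\FZ(\CA_A)\simeq\CA\boxtimes\overline{\CA_A^{\mathrm{loc}}}$ and $\FPdim(\CA_A^{\mathrm{loc}})=\FPdim(\CA)/\FPdim(A)^2$.

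For general $k$, each assertion says that a category is rigid, that an algebra is central simple, or that a canonical morphism or right exact functor defined over $k$ is invertible. By (a)--(d), each can be checked over $K$.
\end{proof}

\subsection{Lagrangian algebras}

Let $\CC$ be a tensor category and $\CB=\FZ(\CC)$. We write $F:\CB\to\CC$ for the forgetful functor, $I$ for its right adjoint and $\epsilon:FI\to\id$ for the counit. Put $B=I(\one)=Z(\one_\CC)$.

By Theorem \ref{thm:action} with $U=\one$, we have $FI(c)\simeq\rho^R(-\otimes c)$, so $I$ is exact and faithful. Lemma \ref{lem:monadic} shows that $I:\CC\to\CB_B$ is an equivalence (cf.\ \cite{bn}). We have
\begin{equation}\label{eq:I}
I(Fb)\simeq b\otimes B,\qquad FI(c)\otimes_{FB}\one\simeq c,\qquad I(c)\otimes_BI(c')\simeq I(c\otimes c').
\end{equation}
The second map is induced by $\epsilon_c$. The third is induced by the lax monoidal structure of $I$. It is invertible for $c=Fb$, and hence for all $c$ by right exactness.

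\begin{lem}\label{lem:closed}
A $B$-algebra $U$ in a closed monoidal right $\CB$-module $\CU$ is closed if and only if it is central.
\end{lem}

\begin{proof}
Identify $\FZ(\CU)$ with $\CB$. As $Z(U)$ is commutative, the homomorphism $B\to Z(U)$ makes it a local $B$-module. Since $B$ is Lagrangian and $\Hom_\CB(\one,B)=k$, we get $Z(U)\simeq B\otimes_kV$ with $V=\Hom_\CB(\one,Z(U))=\End_{{}_U\CU_U}(U)$. The homomorphism $B\to Z(U)$ corresponds to $\id_U\in V$. So it is invertible exactly when $V=k$.
\end{proof}

\begin{lem}\label{lem:universal}
Let $\CD$ be a monoidal right $\CB$-module with underlying monoidal functor $\psi:\CB\to\CD$, and let $\eta:\psi(B)\to\one_\CD$ be an algebra homomorphism. There exist a right exact monoidal functor $\theta:\CC\to\CD$ and a monoidal isomorphism $\theta F\simeq\psi$ that identifies $\theta(\epsilon_\one)$ with $\eta$. These data are unique up to isomorphism, and they identify $\theta(\beta_{b,c})$ with $\beta_{\psi(b),\theta(c)}$.
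\end{lem}

\begin{proof}
Define $\theta(c)=\psi I(c)\otimes_{\psi B}\one_\CD$, where $\psi B$ acts on $\one_\CD$ by $\eta$.

The right action of $B$ on $I(c)$ equals the left action composed with the braiding $I(c)\otimes B\to B\otimes I(c)$. Indeed, by naturality of the half-braiding, both are mates of $\epsilon_c\otimes\epsilon_\one$. Naturality also gives $\id\otimes\eta=(\eta\otimes\id)\circ\beta_{\psi I(c),\psi B}$. Hence $\theta(c)$ and $\one_\CD\otimes_{\psi B}\psi I(c)$ are the same quotient of $\psi I(c)$, and $\psi B$ acts on it through $\eta$ from both sides. By \eqref{eq:I},
$$\theta(c\otimes c')\simeq\one_\CD\otimes_{\psi B}\psi I(c)\otimes_{\psi B}\psi I(c')\simeq\theta(c)\otimes_{\psi B}\psi I(c')\simeq\theta(c)\otimes\theta(c').$$
These isomorphisms and $\theta(\one)\simeq\one_\CD$ are induced on quotients by the lax monoidal structure of $\psi I$. So they make $\theta$ monoidal.

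The composite $\psi\to\psi IF\to\theta F$ is monoidal, and it is invertible by \eqref{eq:I}. It identifies $\theta(\epsilon_\one)$ with $\eta$ by the triangle identity. The assertion on half-braidings holds for $c=Fb'$, because $\CB\to\FZ(\CD)$ is braided. It follows for all $c$, because $\epsilon_c$ is an epimorphism.

If $\theta'$ is another such functor, applying it to the second isomorphism of \eqref{eq:I} gives $\theta\simeq\theta'$. This isomorphism is monoidal because $\epsilon$ is, and it is compatible with the identifications with $\psi$ by the triangle identity.
\end{proof}

\section{Pointed Drinfeld center functor}\label{sec:functor}

\subsection{The domain and the codomain}

We use the two symmetric monoidal categories of \cite[Section 4.3]{kyz}, now over $k$. In both, the tensor product is Deligne's $\boxtimes$.
\begin{itemize}
\item The objects of $\mtc_\bullet$ are pairs $(\CL,L)$, with $\CL$ an indecomposable multi-tensor category and $L$ a central simple algebra in $\CL$. A morphism $(\CL,L)\to(\CM,M)$ is a finite $\CL$-$\CM$-bimodule $\CX$ with an object $x\in{}_L\CX_M$, taken up to equivalence. The composite of $(\CX,x)$ and $(\CY,y)$ is $(\CX\boxtimes_\CM\CY,x\otimes_My)$.

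\item The objects of $\btc_\bullet$ are pairs $(\CA,A)$, with $\CA$ a braided tensor category and $A$ a commutative algebra in $\CA$. A morphism $(\CA,A)\to(\CB,B)$ is a monoidal $\CA$-$\CB$-bimodule $\CU$ with an $(A\boxtimes B)$-algebra $U$, taken up to equivalence. The composite of $(\CU,U)$ and $(\CV,V)$ is $(\CU\boxtimes_\CB\CV,U\otimes_BV)$, where $U\otimes_BV$ coequalizes the two actions of $B$ on $U\boxtimes_\CB V$.
\end{itemize}
An equivalence $(\CU,U)\simeq(\CU',U')$ consists of a monoidal equivalence $\Psi:\CU\to\CU'$, a monoidal isomorphism $\Psi\phi\simeq\phi'$ that respects half-braidings, and an isomorphism of $(A\boxtimes B)$-algebras $\Psi(U)\simeq U'$. For $k=K$, simple algebras are central and exact, so $\mtc_\bullet$ is the whole domain of the functor in \cite{kyz}.

\begin{rem}\label{rem:reduction}
We use two reductions, both of which appear in \cite{kyz}.

(i) Replace $(\CL,L)$ by $({}_L\CL_L,L)$, $(\CM,M)$ by $({}_M\CM_M,M)$ and $\CX$ by ${}_L\CX_M$. By Theorem \ref{thm:known}(2), this does not change the morphism sets, their composition, the categories of bimodule functors or the assignment \eqref{eq:functor}. So we may assume that all objects have the form $(\CC,\one)$, with $\CC$ a tensor category.

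(ii) A morphism $(\CL,\one)\to(\CM,\one)$ is the same as a morphism $(\bk,k)\to(\CC,\one)$ with $\CC=\CL^\rev\boxtimes\CM$. The same folding applies in $\btc_\bullet$, since $\FZ(\CC)\simeq\overline{\FZ(\CL)}\boxtimes\FZ(\CM)$ and $Z(\one_\CC)\simeq Z(\one_\CL)\boxtimes Z(\one_\CM)$.

After both reductions, \eqref{eq:functor} sends a finite right $\CC$-module $\CX$ with an object $x$ to
$$\CU=\Fun_{\CC^\rev}(\CX,\CX),\qquad\phi(b)=-\odot Fb,\qquad U=[x,x]_\CU.$$
The $B$-algebra structure is the map $U\otimes\phi(B)\simeq[x,x\odot FB]\to[x,x]$ induced by $\epsilon_\one$.
\end{rem}

The tensor product of nonzero objects in a tensor category is nonzero. By (i) and \eqref{eq:bimod}, the morphisms with $x\neq0$ therefore form a symmetric monoidal subcategory $\mtc_\bullet^\times\subset\mtc_\bullet$.

\begin{defn}\label{def:codomain}
An object $(\CA,A)$ of $\btc_\bullet$ belongs to $\btc_\bullet^\cl$ if $\CA$ is non-degenerate and $A$ is Lagrangian. A morphism $(\CU,U)$ between such objects belongs to $\btc_\bullet^\cl$ if $\CU$ is closed and pre-tensor, and $U$ is closed and simple.
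\end{defn}

By Theorem \ref{thm:known}(4) and Lemma \ref{lem:closed}, the condition on $U$ says that $U$ is central simple. That these morphisms are stable under composition is part of Theorem \ref{thm:main}.

\begin{prop}\label{prop:image}
Let $\CC,\CX,x,\CU,U$ be as at the end of Remark \ref{rem:reduction}, with $x\neq0$.

$(1)$ $\CU$ is pre-tensor, and $[x,-]_\CU$ is exact and faithful. Hence $\CX\simeq\CU_U$, with $x\mapsto U$.

$(2)$ The action of $\CC$ on $\CX$ gives a monoidal equivalence $\CC\simeq\Fun_\CU(\CX,\CX)^\rev\simeq{}_U\CU_U$.

$(3)$ The morphism $(\CU,U)$ belongs to $\btc_\bullet^\cl$.
\end{prop}

\begin{proof}
(1) Write $\CX={}_X\CC$, so that $\CU={}_X\CC_X$. If $P$ is a projective generator of $\CC$, then $X\otimes P\otimes X$ is a projective generator of $\CU$. It acts on $\CX$ by the exact functor $X\otimes P\otimes-$, which has a left adjoint and the exact right adjoint $X^R\otimes P^R\otimes-$. Both adjoints are right exact $\CC$-module functors. So $\CU$ is pre-tensor. The adjunction
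$$\Hom_{{}_X\CC}(u\otimes_Xx,y)\simeq\Hom_{{}_X\CC_X}(u,y\otimes x^L)$$
gives $[x,y]_\CU=y\otimes x^L$, which is exact and faithful in $y$. Now apply Lemma \ref{lem:monadic}.

(2) The functor is $c\mapsto[x,x\odot c]=x\otimes c\otimes x^L$, with values in ${}_U\CU_U={}_U\CC_U$. By Lemma \ref{lem:monadic}, $-\otimes x^L:\CC\to\CC_U$ is an equivalence of left $\CC$-modules. Our functor is the induced equivalence on module endofunctors.

(3) By (2), $U$ is central simple. By the definition of $\CU$, the category $\Fun_{\CU|\CC}(\CX,\CX)$ is $\FZ(\CU)$. By (2), it is also $\FZ(\CC)$, via $b\mapsto-\odot Fb$. Thus $\phi$ is an equivalence, as in Schauenburg's theorem \cite{sch}. Finally, $U$ is closed by Lemma \ref{lem:closed}.
\end{proof}

\subsection{Horizontal fusion of internal homs}

For $k=K$, the following formula is \cite[Theorem 4.5]{kyz}. We give a different proof, valid over any field.

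\begin{thm}\label{thm:fusion}
Let $(\CL,L),(\CM,M),(\CN,N)$ be objects of $\mtc_\bullet$, and let ${}_\CL\CX_\CM$, ${}_\CM\CY_\CN$ be finite bimodules. Put $\CU=\FZ^{(1)}(\CX)$, $\CV=\FZ^{(1)}(\CY)$, $\CB=\FZ(\CM)$ and $B=Z(M)$. For $x,x'\in{}_L\CX_M$ and $y,y'\in{}_M\CY_N$, the two evaluation morphisms induce an isomorphism
\begin{equation}\label{eq:fusion}
[x,x']_\CU\otimes_B[y,y']_\CV\ \simeq\ [x\otimes_My,\,x'\otimes_My']_{\CU\boxtimes_\CB\CV}.
\end{equation}
If $x=x'$ and $y=y'$, it is an isomorphism of $(Z(L)\boxtimes Z(N))$-algebras.
\end{thm}

\begin{proof}
By Remark \ref{rem:reduction}(i), we may assume that $L,M,N$ are the units of tensor categories. Write $\CM=\CC$, and $\CX={}_X\CC$, $\CY=\CC_Y$ as $\CC$-modules. Let $\pi:\CX\boxtimes_\CB\CY\to\CX\boxtimes_\CC\CY$ be the canonical functor. We first compute $\pi^R$.

By Lemma \ref{lem:monadic}, $I$ gives equivalences of $\CB$-modules $\CX\simeq{}_{IX}\CB$ and $\CY\simeq\CB_{IY}$. By \eqref{eq:bimod}, $\pi$ becomes
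$${}_{IX}\CB_{IY}\to{}_X\CC_Y,\qquad n\mapsto X\otimes_{FIX}Fn\otimes_{FIY}Y.$$
Its right adjoint is $I$. The unit at $x'\boxtimes_\CB y'$ is the lax monoidal structure $I(x')\otimes I(y')\to I(x'\otimes y')$. So by \eqref{eq:I} the unit is a coequalizer
\begin{equation}\label{eq:coeq}
(x'\odot FB)\boxtimes_\CB y'\ \rightrightarrows\ x'\boxtimes_\CB y'\ \longrightarrow\ \pi^R(x'\boxtimes_\CC y'),
\end{equation}
where the parallel arrows are induced by $\epsilon_\one$ on the two factors.

Let $e_x:\CU\to\CX$ and $e_y:\CV\to\CY$ be evaluation at $x$ and at $y$. They are $\CB$-module functors, and their right adjoints $[x,-]$ and $[y,-]$ are exact by Proposition \ref{prop:image}(1). Hence $e_x\boxtimes_\CB e_y$ has the right exact right adjoint $Q=[x,-]\boxtimes_\CB[y,-]$. Evaluation at $x\boxtimes_\CC y$ is $\pi\circ(e_x\boxtimes_\CB e_y)$, so $[x\boxtimes_\CC y,-]=Q\circ\pi^R$. Applying $Q$ to \eqref{eq:coeq} gives \eqref{eq:fusion}.

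By construction, the projection $[x,x']\boxtimes_\CB[y,y']\to[x\boxtimes_\CC y,x'\boxtimes_\CC y']$ is the mate of the product of the two evaluation morphisms. For $x=x'$ and $y=y'$, that product is an action of an algebra on $x\boxtimes_\CC y$, so its mate is an algebra homomorphism. It respects $Z(L)$ and $Z(N)$, because these act on $x\boxtimes_\CC y$ through their actions on $x$ and $y$.
\end{proof}

\begin{cor}
The assignment \eqref{eq:functor} is a symmetric monoidal functor $\FZ:\mtc_\bullet\to\btc_\bullet$.
\end{cor}

\begin{proof}
Identities are preserved by the definition of $Z(L)$. Composition is preserved by Theorems \ref{thm:known}(3) and \ref{thm:fusion}. After folding, compatibility with $\boxtimes$ is the case $\CM=\bk$ of the same two theorems.
\end{proof}

\subsection{The equivalence}

Let $\CC$ be a tensor category and $(\CB,B)=\FZ(\CC,\one)$. Let $(\CU,U):(\bk,k)\to(\CB,B)$ be any morphism of $\btc_\bullet$. Lemma \ref{lem:universal}, applied to $\CD={}_U\CU_U$, gives a monoidal functor $\theta:\CC\to{}_U\CU_U$. It makes $\CU_U$ a finite $\CU$-$\CC$-bimodule, with $y\odot c=y\otimes_U\theta(c)$. We define
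$$\Phi(\CU,U)=(\CU_U,U):\ (\bk,k)\to(\CC,\one).$$
By the uniqueness in Lemma \ref{lem:universal}, this depends only on the equivalence class of $(\CU,U)$.

\begin{lem}\label{lem:faithful}
If $x\neq0$, then $\Phi(\FZ(\CX,x))=(\CX,x)$.
\end{lem}

\begin{proof}
Let $(\CU,U)=\FZ(\CX,x)$. Proposition \ref{prop:image} gives an equivalence $\CX\simeq\CU_U$ with $x\mapsto U$. Under it, $\CC$ acts through a monoidal functor $\theta':\CC\to{}_U\CU_U$. Both $\theta'(Fb)$ and $\psi(b)$ correspond to the $\CU$-module functor $-\odot Fb=\phi(b)$, so $\theta'F\simeq\psi$ as monoidal functors. Both $\theta'(\epsilon_\one)$ and $\eta$ correspond to $\id\odot\epsilon_\one$, by Remark \ref{rem:reduction}. Hence $\theta'\simeq\theta$ by Lemma \ref{lem:universal}.
\end{proof}

\begin{lem}\label{lem:full}
If $(\CU,U)$ belongs to $\btc_\bullet^\cl$, then $\FZ(\Phi(\CU,U))=(\CU,U)$.
\end{lem}

\begin{proof}
Put $\CX=\CU_U$ and $(\CU',U')=\FZ(\CX,U)$, and denote the structure of the latter by $\phi'$ and $\xi'$. The action of $\CU$ on $\CX$ defines a right exact monoidal functor $\Psi:\CU\to\CU'$. The action functors $\rho,\rho'$ with values in $\CE=\Fun(\CX,\CX)$ satisfy $\rho'\Psi=\rho$.

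\emph{Step 1: compatibility with $\CB$ and $B$.} For $b\in\CB$ and $y\in\CX$, consider the isomorphism
$$\phi(b)\otimes y\xrightarrow{\beta_{\phi(b),y}}y\otimes\phi(b)\simeq y\otimes_U\psi(b)\simeq y\odot Fb.$$
It respects the right $\CC$-module structures, by multiplicativity of the half-braiding and the equality $\theta(\beta_{b,c})=\beta_{\psi(b),\theta(c)}$. So it is an isomorphism $\Psi\phi(b)\simeq\phi'(b)$ in $\CU'$. It is monoidal in $b$, because $\theta F\simeq\psi$ is. It respects the half-braidings with the objects $\Psi(u)$, since
$$\beta_{\phi(b),u\otimes y}=(\id_u\otimes\beta_{\phi(b),y})\circ(\beta_{\phi(b),u}\otimes\id_y).$$
Finally, since $\theta(\epsilon_\one)=\eta$, it carries the transformation $\xi$ of \eqref{eq:xi} to $\xi'=\id\odot\epsilon_\one$.

\emph{Step 2: comparison of right adjoints.} The pair $(\CU',U')$ belongs to $\btc_\bullet^\cl$ and $\CU'_{U'}\simeq\CX$, by Proposition \ref{prop:image}. By Lemmas \ref{lem:simple}(2) and \ref{lem:closed}, Theorem \ref{thm:action} applies to both pairs. So $\rho^R$ and $\rho'^R$ are exact and faithful. As $U$ and $U'$ are closed, $\xi$ and $\xi'$ exhibit
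$$\rho^R(\id_\CX)=\phi(B),\qquad\rho'^R(\id_\CX)=\phi'(B).$$

Let $\kappa:\Psi\rho^R\to\rho'^R$ be the mate of the counit $\rho'\Psi\rho^R=\rho\rho^R\to\id_\CE$. By Step 1, $\kappa$ is invertible at $\id_\CX$. It is a transformation of left $\CU$-module functors, so it is invertible at $\rho(G)$. Both functors are right exact, and $\rho(G)$ is a projective generator of $\CE$. Hence $\kappa$ is invertible.

\emph{Step 3: descent.} We have $\rho^R\rho\simeq-\otimes\phi(B)$. This functor is exact because $\phi(B)$ has duals. It is faithful because the evaluation $B\otimes B^R\to\one$ is an epimorphism in $\CB$, so that every $u$ is a quotient of $u\otimes\phi(B)\otimes\phi(B^R)$. As $\rho^R$ is exact and faithful, so is $\rho$. The same holds for $\rho'$.

By Beck's theorem, $\rho$ and $\rho'$ identify $\CU$ and $\CU'$ with the categories of comodules over the comonads $\rho\rho^R$ and $\rho'\rho'^R$ on $\CE$. Under these identifications, $\Psi$ is induced by the morphism of comonads $\rho'\kappa$, which is invertible. Thus $\Psi$ is an equivalence.

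By Step 1, $\Psi$ is an equivalence of monoidal right $\CB$-modules. It commutes with the actions on $\CX$, so it carries the algebra $U=[U,U]_\CU$ to $U'=[U,U]_{\CU'}$. The $B$-algebra structures agree because $\xi$ is carried to $\xi'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be any field. Then $\btc_\bullet^\cl$ is a symmetric monoidal subcategory of $\btc_\bullet$, and the pointed Drinfeld center functor restricts to a symmetric monoidal equivalence
$$\FZ:\mtc_\bullet^\times\simeq\btc_\bullet^\cl.$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:known}, $\FZ$ takes objects into $\btc_\bullet^\cl$, and a braided equivalence identifies any object $(\CA,A)$ of $\btc_\bullet^\cl$ with $\FZ(\CA_A,\one)$. Transport along such an equivalence preserves composition and the conditions of Definition \ref{def:codomain}.

By Remark \ref{rem:reduction}, Proposition \ref{prop:image}(3) and Lemmas \ref{lem:faithful} and \ref{lem:full}, the functor $\FZ$ maps each morphism set of $\mtc_\bullet^\times$ bijectively onto the corresponding morphism set of $\btc_\bullet^\cl$. Since $\FZ$ is a symmetric monoidal functor, $\btc_\bullet^\cl$ contains the identities and symmetries and is stable under composition and $\boxtimes$. The theorem follows.
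\end{proof}

\begin{rem}
For $k=K$, the category $\FZ^{(1)}(\CX)$ is rigid if and only if $\CX$ is exact \cite[Proposition 4.3]{kyz}. So exact bimodules correspond to closed multi-tensor bimodules. Restricting further to multi-fusion categories in characteristic zero gives \cite[Theorem 4.20]{kyz}.
\end{rem}

\subsection{Corollaries and sharpness}

We first describe the unpointed center functor of \cite{kz}, which accounts for the morphisms with $x=0$.

\begin{cor}\label{cor:unpointed}
Let $\CL,\CM$ be indecomposable multi-tensor categories that contain central simple algebras. (This is automatic for $k=K$.)

$(1)$ Two finite $\CL$-$\CM$-bimodules satisfy $\FZ^{(1)}(\CX)\simeq\FZ^{(1)}(\CX')$ as monoidal bimodules if and only if $\CX'\simeq\CX\boxtimes\bk_S$ for a central simple $k$-algebra $S$.

$(2)$ Let $k=K$. Then $\FZ^{(1)}$ is a bijection from the equivalence classes of nonzero finite $\CL$-$\CM$-bimodules to those of closed pre-tensor $\FZ(\CL)$-$\FZ(\CM)$-bimodules. Moreover, $\FZ$ is faithful on all of $\mtc_\bullet$.
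\end{cor}

\begin{proof}
By Remark \ref{rem:reduction}, we may work with nonzero right modules over a tensor category $\CC$.

(1) Sufficiency follows from $\Fun(\bk_S,\bk_S)\simeq\bk$. For necessity we use the dimensional reduction of \cite{kz}. Theorem \ref{thm:known}(3) with $\CY=\CC$ gives $\FZ^{(1)}(\CX)\boxtimes_\CB\CC^\rev\simeq\CE:=\Fun(\CX,\CX)$, and likewise for $\CX'$ and $\CE':=\Fun(\CX',\CX')$. So there is a monoidal equivalence $\CE'\simeq\CE$ compatible with the monoidal functors from $\CC^\rev$.

Choose $0\neq x'\in\CX'$. By Proposition \ref{prop:image} for the tensor category $\bk$, the algebra $[x',x']_{\CE'}$ is central simple, and its module category in $\CE'$ is $\CX'$. Let $S$ be its image in $\CE$. Writing $\CX=\Lambda\lmod$, we see that $S$ is a central simple $k$-algebra with a homomorphism from $\Lambda$. The category $\CE_S$ consists of the $\Lambda$-$S$-bimodules. Hence $\CX'\simeq\CE_S\simeq\CX\boxtimes\bk_S$ as left $\CE$-modules, and therefore as right $\CC$-modules.

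(2) Injectivity follows from (1). Let $\CU$ be closed and pre-tensor. Let $U$ be the quotient of the nonzero $B$-algebra $\phi(B)$ in $\CU$ by a maximal ideal (compare \cite[Theorem 5.13]{ou}). It is a simple $B$-algebra, and it is central by Schur's lemma. By Lemmas \ref{lem:closed} and \ref{lem:full}, $\CU\simeq\FZ^{(1)}(\CU_U)$. The last assertion follows from injectivity and Theorem \ref{thm:main}, since $[x,x]=0$ only if $x=0$.
\end{proof}

For $\CL=\CM=\bk$, the surjectivity in (2) is \cite[Corollary 1.2]{ds}. Part (1) shows that the condition $x\neq0$ in Theorem \ref{thm:main} is needed whenever the Brauer group of $k$ is nontrivial. Indeed, $\FZ(\bk_S,0)=(\bk,0)$ for all $S$, whereas $\FZ(\bk_S,S)=(\bk,S)$ retains the Brauer class. Galois-cohomological obstructions for the unpointed center of fusion categories are studied in \cite{ss}.

\smallskip
The assignment \eqref{eq:functor} makes sense for arbitrary algebras. However, it is not functorial on any larger class of nonzero algebras.

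\begin{prop}\label{prop:sharp}
Let $M$ be a nonzero algebra in an indecomposable multi-tensor category $\CM$. The assignment \eqref{eq:functor} preserves the composite
$$(\bk,k)\xrightarrow{(\CM,M)}(\CM,M)\xrightarrow{(\CM,M)}(\bk,k)$$
if and only if $M$ is central simple.
\end{prop}

\begin{proof}
One direction is Theorem \ref{thm:fusion}. For the other, write $\CM=\Lambda\lmod$. By Theorem \ref{thm:known}(3), $\CM\boxtimes_{\FZ(\CM)}\CM^\rev$ is the category $\CE=\Fun(\CM,\CM)$ of $\Lambda$-bimodules. Algebras in $\CE$ are finite-dimensional $k$-algebras with a homomorphism from $\Lambda$, and $[M,M]_\CE=\End_k(M)$.

The modules over the algebra $T=M\otimes-\otimes M$ are the $M$-$M$-bimodules in $\CM$. The left and right actions of $Z(M)$ on $M$ agree, so the action $T\to\End_k(M)$ factors through the quotient $S=M\otimes_{Z(M)}M$ of $T$. By hypothesis, a monoidal autoequivalence of $\CE$ carries $S$ to $\End_k(M)$. So $S$ is a simple algebra and has the same length in $\CE$ as $\End_k(M)$. The map $S\to\End_k(M)$ is therefore injective, and hence bijective. Thus $T\to\End_k(M)$ is onto, so $M$ is a simple $T$-module with endomorphism algebra $k$.
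\end{proof}

\begin{expl}\label{ex:sharp}
Definition \ref{def:codomain} asks that $\CU$ be closed and pre-tensor, and that $U$ be simple and central. Each of the following endomorphisms of $(\bk,k)$ violates exactly one of these four conditions, and so lies outside the image of $\FZ$.
\begin{enumerate}
\item Take $\CU=\bk\oplus\bk$ and $U=(k,0)$. Here $\CU$ is not closed.
\item Take for $\CU$ the upper triangular $2\times2$ matrices of vector spaces, with simple objects $e_{11},e_{12},e_{22}$, and take $U=e_{11}$. A half-braiding with $e_{11}$ forces an object to be diagonal, and a half-braiding with $e_{12}$ identifies its two entries. So $\FZ(\CU)\simeq\bk$, but the projective object $e_{12}$ has no dual.
\item Take $\CU=\bk$ and for $U$ the algebra of upper triangular $2\times2$ matrices. It is not simple.
\item For $k\neq K$, take $\CU=\bk$ and for $U$ a proper finite field extension. It is not central.
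\end{enumerate}
\end{expl}

\section{Higher morphisms and physical meaning}\label{sec:higher}

In \cite[Section 5.2]{kyz}, the semisimple domain and codomain are equipped with 2- and 3-morphisms, and a 3-equivalence is sketched. We prove that the same definitions give equivalent categories of higher morphisms in our setting. We do not construct the coherence data of the two 3-categories.

Let $(\CX,x),(\CX',x'):(\CL,L)\to(\CM,M)$ represent morphisms of $\mtc_\bullet^\times$, with images $(\CU,U),(\CU',U'):(\CA,A)\to(\CB,B)$. Put
$$\CW=\CU'\boxtimes_{\overline\CA\boxtimes\CB}\CU^\rev,\qquad W=U'\otimes_{A\boxtimes B}U.$$
A \emph{closed pair} $(\CP,w)$ is a finite left $\CW$-module $\CP$ with a left $W$-module $w\in\CP$, such that $\CW\to\Fun(\CP,\CP)$ is an equivalence and $W\to[w,w]_\CW$ is an isomorphism. The higher morphisms form two categories.
\begin{itemize}
\item An object of $\CH$ is a right exact bimodule functor $E:\CX\to\CX'$ with an $L$-$M$-bimodule map $f:E(x)\to x'$. A morphism $(E,f)\to(E',f')$ is a bimodule transformation $\sigma$ with $f=f'\circ\sigma_x$.

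\item An object of $\CH^\cl$ is a quadruple $(\CP,p,w,f)$, with $(\CP,w)$ a closed pair and $f:p\to w$ a morphism of $\CP$. A morphism is an isomorphism class of triples $(H,\sigma,t)$. Here $H:\CP\to\CP'$ is a $\CW$-module equivalence, $t:H(w)\to w'$ is a $W$-module isomorphism, and $\sigma:H(p)\to p'$ satisfies $t\circ H(f)=f'\circ\sigma$.
\end{itemize}
Put $\CP_0=\Fun_{\CL|\CM}(\CX,\CX')$. Let $w_0=[x,x']\in\CP_0$ represent $E\mapsto\Hom_{{}_L\CX'_M}(E(x),x')$, and write $\tilde f:E\to w_0$ for the mate of $f$.

\begin{thm}\label{thm:higher}
The pair $(\CP_0,w_0)$ is closed, and $(E,f)\mapsto(\CP_0,E,w_0,\tilde f)$ is an equivalence $\CH\simeq\CH^\cl$.
\end{thm}

\begin{proof}
By Remark \ref{rem:reduction}, we may assume that $\CX={}_X\CC$ and $\CX'={}_{X'}\CC$ are right modules over a tensor category $\CC$. Put $\CY=\CC_X$ and $y=x^L\in\CY$. Then
$$\CP_0={}_{X'}\CC_X=\CX'\boxtimes_\CC\CY,\qquad w_0=x'\otimes x^L=x'\boxtimes_\CC y.$$
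Moreover, $\Fun_\CC(\CY,\CY)=\CU^\rev$ and $[y,y]=y^R\otimes y=x\otimes x^L=U$. The $B$-actions on $U$ that come from $x$ and from $y$ agree, since both are the map $x\otimes FB\otimes x^L\to x\otimes x^L$ induced by $\epsilon_\one$. So $(\CP_0,w_0)$ is closed by Theorems \ref{thm:known}(3) and \ref{thm:fusion}. In particular, $W\neq0$.

Let $(\CP,w)$ be any closed pair. Then $w\neq0$, so Proposition \ref{prop:image}(1) for the tensor category $\bk$ gives $(\CP,w)\simeq(\CW_W,W)$. Evaluation at $W$ identifies module functors $\CW_W\to\CP'$ with left $W$-modules in $\CP'$. Hence any two closed pairs are related by some $(H,t)$, which is unique up to a unique isomorphism.

It follows that every object of $\CH^\cl$ is isomorphic to one with $(\CP,w)=(\CP_0,w_0)$. Every morphism between such objects has a unique representative of the form $(\id,\sigma,\id)$. Thus $\CH^\cl$ is equivalent to the category of objects of $\CP_0$ over $w_0$. By the definition of $w_0$, this category is $\CH$.
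\end{proof}

\begin{rem}
In \cite{kyz}, the semisimple equivalence expresses the boundary-bulk relation of 1+1D rational conformal field theories. Fuchs and Schweigert \cite{fs} have proposed that internal homs also describe the boundary and defect fields of finite logarithmic theories. In that interpretation, Theorem \ref{thm:main} is the categorical part of the boundary-bulk relation for such theories. The fusion of two walls can destroy the rigidity of $\CU$, but it preserves the simplicity of the algebra $U$ of wall fields.
\end{rem}

\end{document}
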